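\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Microscopic derivation of one-dimensional hard congestion and sticky dynamics from rough inelastic particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ aligned inertial particles subject to lubrication, to an external force and to contacts between their rough surfaces. We prove that, as $N\to\infty$ and the viscosity vanishes, the dynamics converges to a pressureless system with a maximal density constraint and an adhesion potential which saturates at a level fixed by the roughness. This justifies the granular model with memory postulated by Lefebvre-Lepot and Maury. The contacts may have any restitution coefficient $e$ with $N(1-e)\to\infty$, a condition which is sharp, and the macroscopic impacts are nevertheless perfectly inelastic. Without fluid and force, we obtain the universality of sticky dynamics for the one-dimensional granular gas, conjectured by Ben-Naim, Chen, Doolen and Redner, including the decay of the energy as $t^{-2/3}$ with a constant independent of $e$.
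\end{abstract}

\section{Introduction}

Two smooth spheres in a viscous fluid are kept apart by the lubrication force, and this force leaves a trace when the viscosity $\mu$ tends to zero. Maury \cite{Maury} showed that a sphere pushed against a wall then stays glued to it until the impulse it has received has been paid back. During this phase the gap is exponentially small in $1/\mu$, so that even a slight roughness matters. For this reason Lefebvre \cite{Lefebvre} proposed to cap the stored impulse at a value proportional to the logarithm of the roughness.

At the macroscopic level, Lefebvre-Lepot and Maury \cite{LM} derived the singular viscosity $\mu/(1-\rho)$ from an array of spheres. Lefebvre-Lepot, Mehmood, Perrin and Zatorska \cite{LMPZ} recently included inertia, together with a repulsion between rough layers which produces the pressure $(\rho/\rho^\star)^\gamma$. In both works the parameters are fixed. The hard-congestion model with memory that should appear as $\mu\to0$ was postulated in \cite{LM}. It was studied by Perrin and Westdickenberg \cite{PW}, who left its justification open, and it was reached from fluid equations with other viscosity laws in \cite{CNPZ,CMPZ}. Its counterpart without memory is the constrained Euler system \cite{BBCR,Berthelin}. Perrin \cite{Perrin} derived that system from particles which stick together on contact, in the absence of external force.

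Real grains rebound, however, and the constrained Euler system does have solutions in which whole blocks rebound \cite{MP}. Which impact law survives in the limit is a well-known question even without fluid. On the basis of simulations and scaling arguments, Ben-Naim, Chen, Doolen and Redner \cite{BCDR} conjectured that a one-dimensional gas with any restitution coefficient $e<1$ behaves at large scales like the sticky gas $e=0$, whose energy decays as $t^{-2/3}$ \cite{CPY,Frachebourg}. Jabin and Rey \cite{JR} proved convergence to the pressureless Euler equations starting from a kinetic equation. To our knowledge, no such result was available for the particles themselves.

We answer both questions. Writing $D_t=\partial_t+u\partial_x$, the limit system is
\begin{equation}\label{limit}
\left\{
\begin{aligned}
&\partial_t\rho+\partial_x(\rho u)=0,\qquad D_t\rho^\star=D_tA=0,\\
&\partial_t(\rho u)+\partial_x(\rho u^2)+\partial_x(D_ta+\lambda)=\rho f,\\
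&\rho\le\rho^\star,\qquad 0\le a\le A,\qquad \lambda\ge0,\\
&(\rho^\star-\rho)\,a=(\rho^\star-\rho)\,\lambda=(A-a)\,\lambda=0,
\end{aligned}
\right.
\end{equation}
together with the perfectly inelastic impact law. The adhesion potential $a$ is the impulse stored in the fluid films, and $\lambda$ is the pressure transmitted by solid contacts. The capacity $A\in[0,\infty]$ is the limit of $\mu\log(1/r)$, where $r$ is the relative roughness. The case $A=\infty$ is the model of \cite{LM}, the case $A=0$ is the constrained Euler system with a force, and intermediate values give a continuum version of the model of \cite{Lefebvre}.

Our first result derives \eqref{limit} from the particles, with strong convergence of the velocities, and proves uniqueness when $A>0$. The initial velocities are only required to be bounded and weakly convergent. The second is an explicit error estimate between the inelastic and the sticky gas. It holds for every order of the collisions and through inelastic collapse, and it identifies the sharp condition $N(1-e)\to\infty$. The third is the $t^{-2/3}$ law for random initial velocities.

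We use the Lagrangian description of sticky particles by convex envelopes and by projections onto monotone maps \cite{BG,NS,BGSW}. That description rests on a maximum principle which fails for $e>0$, because every collision overshoots. The new ingredient is a substitute for the maximum, namely the total variation of an exponential, which no inelastic collision can increase. It is a weighted count of the crossings of a graph with a family of lines, in the spirit of the lap number for parabolic equations \cite{Matano}.

Section \ref{sec:micro} presents the particle system and Section \ref{sec:main} the results. The estimates on the particles are proved in Section \ref{sec:analysis}, and the limit is taken in Section \ref{sec:limit}. Section \ref{sec:dry} treats the dry granular gas. Microscopic solutions are constructed in Appendix \ref{app}.

\section{The microscopic dynamics}\label{sec:micro}

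We consider $N$ particles on the real line, each of mass and diameter $h=1/N$, with positions $q_1<\dots<q_N$ and velocities $u_j=\dot q_j$. For $1\le i<N$, the rescaled gap is $s_i=(q_{i+1}-q_i-h)/h$. The rough surfaces touch when $s_i$ equals a given number $r_i\ge0$. In the notation of \cite{LMPZ}, $h=2\varepsilon$, $hs_i=d_i$ and $hr_i=d_i^\star$. The two extreme particles are pinned in \cite{LMPZ}; here they are free, as in \cite{PW,Perrin}.

\subsection{Description of forces}

The external force $f(t,x)$ is bounded and Lipschitz, and $f_j(t)$ denotes its mean over particle $j$. Across gap $i$, the fluid transmits the lubrication force $-\mu\dot s_i/s_i$, where $\mu\ge0$. When $\mu=0$, all terms containing $\mu$ are omitted. We denote by $\Lambda_i(t)$ the impulse transmitted by the rough surfaces up to time $t$, and consider two contact laws.

\medskip\noindent\textbf{(S) Soft contacts.} This is the law of \cite{LMPZ}: $\mu>0$, $\gamma\ge1$ and
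\[
\dot\Lambda_i=G_i:=\Big(\frac{1+r_i}{1+s_i}\Big)^\gamma .
\]

\noindent\textbf{(R) Rigid contacts with restitution at most $e\in[0,1)$.} We require $s_i\ge r_i$, and call gap $i$ closed when $s_i=r_i$. The measure $d\Lambda_i$ is nonnegative and carried by the times at which gap $i$ is closed. A \emph{binary collision} at a closed gap with $u_i>u_{i+1}$ is the map
\begin{equation}\label{collision}
u_i\mapsto u_i-\tfrac{1+e'}2(u_i-u_{i+1}),\qquad u_{i+1}\mapsto u_{i+1}+\tfrac{1+e'}2(u_i-u_{i+1}),
\end{equation}
where $e'\in[0,e]$ may vary from one collision to the next. At each time $t$, we require the velocity vector to be a limit of vectors obtained from its value at $t^-$ by finitely many binary collisions.

\medskip
Law (R) contains the usual inelastic gas with constant restitution $e$. It also allows lasting contacts and accumulations of collisions, and it leaves free the order in which multiple collisions are resolved.

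\subsection{The microscopic model}

Fix a final time $T_*<\infty$. A solution consists of Lipschitz positions on $[0,T_*]$, with right-continuous velocities of bounded variation and with $s_i>0$ if $\mu>0$, such that (S) or (R) holds, $\Lambda_i(0)=0$, and
\begin{equation}\label{newton}
h\,du_j=hf_j\,dt+d\Pi_{j-1}-d\Pi_j,\qquad \Pi_i=\Lambda_i-\mu\log\frac{s_i}{s_i(0)},\qquad \Pi_0=\Pi_N=0 .
\end{equation}
Thus $\Pi_i$ is the total impulse transmitted across gap $i$.

Set $b_i=0$ under (S) and $b_i=r_i$ under (R). We always assume $s_i(0)>b_i$. Solutions then exist (Appendix \ref{app}), and our results apply to every solution. The reduced positions
\[
X_j=q_j-h\sum_{i<j}(1+b_i)
\]
satisfy $X_{i+1}-X_i=h(s_i-b_i)\ge0$.

Let $d^c$ denote the non-atomic part of the derivative of a function of bounded variation. Under both laws,
\begin{equation}\label{diffuse}
d^c\Pi_i=\Big(G_i-\mu\frac{\dot s_i}{s_i}\Big)dt+\ell_i,\qquad \ell_i\ \text{ carried by }\{X_i=X_{i+1},\ u_i=u_{i+1}\}.
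\end{equation}
Here $\ell_i=0$ under (S), while $G_i=0$ and $\ell_i=d^c\Lambda_i$ under (R). Indeed, $s_i$ is differentiable outside a countable set, and it is minimal when the gap is closed.

Two parameters will measure the elasticity of the contacts:
\[
\text{(S):}\quad \delta=\max_i\frac{(1+r_i)^{2\gamma}}{\mu\gamma},\quad\eta=0;\qquad\qquad
\text{(R):}\quad \delta=0,\quad \eta=\frac1{N\log(1/e)},
\]
with $\eta=0$ if $e=0$. Since $(1+s)^{2\gamma}\ge\gamma s$, we always have
\begin{equation}\label{sG}
s_iG_i^2\le\mu\delta .
\end{equation}

\section{The main convergence results}\label{sec:main}

\subsection{The macroscopic model}

We work with the mass variable $m\in(0,1)$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(0,1)$. Let $\K$ be the cone of nondecreasing functions and $P$ the projection onto $\K$. The tangent cone $\mathcal T_X$ at $X\in\K$ is the closure of $\bigcup_{\tau>0}(\K-X)/\tau$.

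The data are bounded functions $X^0\in\K$, $U^0$ and $b\ge0$, and a continuous function $A:[0,1]\to[0,\infty]$.

\begin{definition}\label{def}
Let $X(t)=X^0+\int_0^tU$ belong to $\K$ for $t\in[0,T_*)$. Assume that $U$ is bounded, and that it is right-continuous with left limits for the weak topology of $L^2(0,1)$. Set $U(0^-)=U^0$, $Q=X+\int_0^m(1+b)$, and
\begin{equation}\label{PiLambda}
\Pi(t,m)=\int_0^m\Big(U^0+\int_0^tf(t',Q(t'))\,dt'-U(t)\Big),\qquad
\Lambda(t,m)=\sup_{0\le t'\le t}\big(\Pi(t',m)-A(m)\big)_+ .
\end{equation}
We say that $X$ is a solution of \eqref{limit} if:
\begin{itemize}
\item[(a)] $\Pi(t,1)=0$ and $\Pi\ge\Lambda$ everywhere, and $\Pi(t,\cdot)=\Lambda(t,\cdot)$ on $\supp\partial_mX(t)$ for a.e.\ $t$;
\item[(b)] $\langle X(t),U(t)\rangle=\langle X^0,U^0\rangle+\int_0^t\big(\|U\|^2+\langle X,f(\cdot,Q)\rangle\big)$ for every $t$;
\item[(c)] for every $t$, $U(t)$ is the projection of $U(t^-)$ onto $\mathcal T_{X(t)}$.
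\end{itemize}
\end{definition}

To recover the Eulerian variables, let $M(t,\cdot)$ be the generalised inverse of $Q(t,\cdot)$, which is Lipschitz, and set
\[
\rho=\partial_xM,\qquad u=U\circ M,\qquad \rho^\star=\frac1{1+b\circ M},\qquad \pi=\Pi\circ M,\qquad a=(\Pi-\Lambda)\circ M .
\]
Pushing forward by $Q$ gives the continuity equation. It also turns $\partial_t(U+\partial_m\Pi)=f(t,Q)$ into
\[
\partial_t(\rho u+\partial_x\pi)+\partial_x\big((\rho u+\partial_x\pi)u\big)=\rho f\qquad\text{in }\mathcal D',
\]
which is the momentum equation with pressure $D_t\pi$, in the form used in \cite{PW}. The contact pressure $\lambda$ corresponds to $\partial_t\Lambda\ge0$. The definition of $\Lambda$ is Skorokhod's reflection formula, and encodes $a\le A$ and $(A-a)\lambda=0$. Condition (a) gives $a\ge0$ and $(\rho^\star-\rho)a=0$. Condition (b) is the weak form of $\int\partial_t\Pi\,\partial_mX=0$, and gives a meaning to $(\rho^\star-\rho)\lambda=0$. Condition (c) is Moreau's perfectly inelastic impact law.

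\subsection{Approximation of the data and of the solutions}

We denote by $X^N,U^N,f^N$ the step functions equal to $X_j,u_j,f_j$ on $((j-1)h,jh)$. By \eqref{newton}, the function
\begin{equation}\label{PiN}
\Pi^N(t,m)=\int_0^m\Big(U^N(0)+\int_0^tf^N-U^N(t)\Big)
\end{equation}
takes the value $\Pi_i(t)$ at $m=ih$. The parameters $\mu,\gamma,e,r_i$ may depend on $N$. We make the following assumptions as $N\to\infty$.
\begin{itemize}
\item[(H1)] The numbers $X_j(0),u_j(0),r_i$ are uniformly bounded. Moreover, $X^N(0)\to X^0$ strongly and $U^N(0)\rightharpoonup U^0$ weakly in $L^2(0,1)$, and $h\sum_{ih<m}b_i\to\int_0^mb$ for every $m$.
\item[(H2)] We have $\mu\to0$ and $\mu\max_i|\log s_i(0)|\to0$. The numbers $A_i=\mu\log(1/r_i)$, set to $0$ if $\mu=0$, tend to $A(m)$ whenever $ih\to m$.
\item[(H3)] Under (R), $N(1-e)\to\infty$. Under (S), $\gamma\min_ir_i\to\infty$ and $\delta\log N\to0$.
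\end{itemize}

\subsection{The main theorems}

\begin{theorem}\label{thm:main}
Assume (H1)--(H3), and take any microscopic solution for each $N$.
\begin{enumerate}
\item There is a solution $X$ of \eqref{limit} such that, up to a subsequence, $X^N\to X$ in $C([0,T_*];L^2(0,1))$ and $U^N(t)\to U(t)$ strongly in $L^2(0,1)$ for all but countably many $t$.
\item If $A>0$ on $[0,1]$, the solution of \eqref{limit} is unique, and the whole sequence $X^N$ converges.
\item If $f=0$, the whole sequence $X^N$ converges to the sticky solution $X(t)=P(X^0+tU^0)$, whatever the function $A$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under (R), if the $s_i(0)$ stay between two positive constants, no relation between $\mu$ and $N$ is needed. Smooth particles correspond to $\mu>0$ and $r_i=0$, so that $A=\infty$. They never touch, and one may take $e=0$.

Under (S), assumption (H3) describes thin layers which are stiff but store little energy. For a constant $A\in(0,\infty)$, it holds for instance with $r_i=\exp(-A/\mu)$, $\gamma=A/(4\mu r_i)$ and $\mu\le1/\log N$. Soft layers of fixed thickness are not covered. We also make no claim of uniqueness when $f\ne0$ and $A$ vanishes somewhere.
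\end{remark}

The next two results concern the \emph{dry gas}, that is, law (R) with $\mu=0$ and $f=0$. The $X_j$ are then inelastic point particles. The sticky particles with the same initial data are located at $\bar X^N(t)=P(X^N(0)+tU^N(0))$, see \cite{NS}.

\begin{theorem}\label{thm:dry}
Every solution of the dry gas with $|u_j(0)|\le V$ satisfies
\[
\|X^N(t)-\bar X^N(t)\|^2\le2\kappa L\log\Big(1+\frac L\kappa\Big),\qquad
\kappa=\frac{2tV}{N\log(1/e)},\quad L=X_N(0)-X_1(0)+2tV .
\]
Conversely, if $N(1-e)$ stays bounded, there are solutions satisfying (H1) and (H2) which do not converge to the sticky solution.
\end{theorem}

\begin{theorem}\label{thm:cooling}
Fix $e<1$. Consider the dry gas with $X_j(0)=j$ and with independent, identically distributed, bounded initial velocities of mean $0$ and variance $\sigma^2>0$. If $t\to\infty$ and $N/t\to\infty$, then $\|X^N(t)-\bar X^N(t)\|=O(\sqrt{t\log t})$ and
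\[
t^{2/3}\,\frac1N\sum_{j=1}^Nu_j(t)^2\longrightarrow\frac49\,\sigma^{4/3}\;\mathbb E\max_{y\in\mathbb R}\Big(W(y)-\frac{y^2}2\Big)\qquad\text{in }L^1(\mathbb P),
\]
where $W$ is a standard two-sided Brownian motion.
\end{theorem}

The error on the positions is negligible with respect to the distance $t^{2/3}$ between sticky clusters. The limit of the rescaled energy does not depend on $e$.

\section{Analysis of the microscopic system}\label{sec:analysis}

In this section $N$ is fixed and (H1)--(H3) are not assumed. We recall from \cite{NS} that $PY$ is the derivative of the convex envelope $\conv\int_0^mY$. A function and its convex envelope have the same Legendre transform, so
\begin{equation}\label{legendre}
\max_{0\le m\le1}\Big(\xi m-\int_0^mY\Big)=\int_0^1(\xi-PY)_+\qquad\text{for all }\xi\in\mathbb R .
\end{equation}

\subsection{Uniform bounds}

Let $V$ and $D$ be upper bounds on $[0,T_*]$ for $\max_j|u_j|$ and $X_N-X_1$ respectively.

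\begin{lemma}\label{lem:bounds}
For $0\le t\le t'\le T_*$,
\begin{gather}
\|U^N(t)\|_\infty\le\|U^N(0)\|_\infty+t\|f\|_\infty+\sqrt{2\delta t\log(2N)},\label{Linf}\\
\|U^N(t')\|^2\le\|U^N(t)\|^2+(2V\|f\|_\infty+\delta)(t'-t),\label{energy}\\
\Big|\big[\langle X^N,U^N\rangle\big]_t^{t'}-\int_t^{t'}\big(\|U^N\|^2+\langle X^N,f^N\rangle\big)\Big|\le\mu D+(t'-t)\sqrt{\mu\delta D}.\label{virial}
\end{gather}
\end{lemma}

\begin{proof}
Let $\psi$ be smooth and convex. A binary collision does not increase $\sum_j\psi(u_j)$, so neither does a jump. By \eqref{newton}, \eqref{diffuse} and summation by parts,
\[
d\Big(h\sum_j\psi(u_j)\Big)\le h\sum_j\psi'(u_j)f_j\,dt+h\sum_i\psi''(\zeta_i)\,\dot s_i\Big(G_i-\mu\frac{\dot s_i}{s_i}\Big)dt
\]
for some $\zeta_i$ between $u_i$ and $u_{i+1}$. By \eqref{sG}, $\dot s_i(G_i-\mu\dot s_i/s_i)\le\delta/4$. The choice $\psi(u)=u^2$ gives \eqref{energy}. For $\psi(u)=\cosh(ku)$ we have $\psi''(\zeta_i)\le k^2(\psi(u_i)+\psi(u_{i+1}))$, and Gronwall's lemma gives
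\[
\tfrac h2\exp\big(k\|U^N(t)\|_\infty\big)\le\exp\big(k\|U^N(0)\|_\infty+kt\|f\|_\infty+k^2\delta t/2\big).
\]
Optimising in $k>0$ yields \eqref{Linf}.

The quantity to be estimated in \eqref{virial} is $\sum_i\int_{(t,t']}h(s_i-b_i)\,d\Pi_i$. Rigid contacts do not contribute to it. Soft contacts contribute at the rate $h\sum_is_iG_i\le\sqrt{\mu\delta D}$, by \eqref{sG} and the Cauchy--Schwarz inequality. Lubrication contributes the increment of $-\mu h\sum_i\int_{b_i}^{s_i}(1-b_i/s)\,ds$, a function with values in $[-\mu D,0]$.
\end{proof}

\subsection{Absence of macroscopic rebound}

Fix $T\le T_*$, and let $\theta$ denote the remaining time, $\theta(t)=T-t$. Free flight from time $t$ would bring the particles at time $T$ to
\[
Y^{N,T}(t)=X^N(t)+\theta(t)\,U^N(t),
\]
and the sticky dynamics would bring them to $PY^{N,T}(t)$. The next result says that this second prediction can hardly spread out as $t$ increases.

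\begin{proposition}\label{prop:key}
Let $0\le t\le t'\le T$, and set
\[
\tau=T-t,\qquad\kappa=2\tau V\eta,\qquad L=X_N(t)-X_1(t)+2\tau V .
\]
Let $n$ be the largest number of indices $j$ for which the $X_j(t)$ lie in a common closed interval of length $2\tau V$. For every convex function $\phi$ with $1$-Lipschitz derivative,
\begin{equation}\label{key}
\Big[\int_0^1\phi(PY^{N,T})\Big]_t^{t'}\le\int_t^{t'}\theta\,\langle\phi'(X^N),f^N\rangle+2V\|f\|_\infty\tau^2(t'-t)+\mathcal R,
\end{equation}
where
\[
\mathcal R=\mu D\tau+\delta\tau^3+\kappa L\log\big(1+\min(L/\kappa,n)\big).
\]
\end{proposition}

\begin{proof}
If $\eta=0$, we argue with an arbitrary $\kappa>0$ and let $\kappa\to0$ at the end. Write $Y_j=X_j+\theta u_j$. For $\xi\in\mathbb R$ and $0\le i\le N$, define
\[
z_i=h\sum_{j\le i}(\xi-Y_j),\qquad y_i=\exp(z_i/\kappa),\qquad
\V=y_0+\sum_{j=1}^N(y_j-y_{j-1})_+ .
\]
By \eqref{legendre}, $S:=\max_iz_i$ equals $\int_0^1(\xi-PY^{N,T})_+$. We estimate it through $\Sigma:=\kappa\log\V$, which satisfies $\Sigma\ge S$.

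\medskip\noindent\emph{Step 1: comparison of $\Sigma$ and $S$ at time $t$.}
If $\xi\notin(\min_jY_j,\max_jY_j)$, the sequence $(y_i)$ is monotone and $\Sigma=S$. The remaining $\xi$ form an interval of length at most $L$. For these, $(y_j-y_{j-1})_+\le y_jhL/\kappa$, so that $\V\le(1+L/\kappa)\max_iy_i$.

We also have $\V\le(1+n)\max_iy_i$. Indeed, $y_j$ increases as long as $X_j<\xi-\tau V$, and decreases once $X_j>\xi+\tau V$. Therefore
\begin{equation}\label{excess}
\int_{\mathbb R}(\Sigma-S)(t,\xi)\,d\xi\le\kappa L\log\big(1+\min(L/\kappa,n)\big).
\end{equation}

\noindent\emph{Step 2: jumps do not increase $\Sigma$.}
Since $\V$ depends continuously on the velocities, it suffices to consider one binary collision, at gap $i$, between velocities bounded by $V$. This collision changes $z_i$ only. Let $z_-\le z_+$ be the two numbers $z_{i\pm1}$, let $\bar z$ be their mean, and set $y_\pm=\exp(z_\pm/\kappa)$. The part of $\V$ which depends on $y_i$ is
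\[
(y_i-y_{i-1})_++(y_{i+1}-y_i)_+=(y_{i+1}-y_{i-1})_++\dist\big(y_i,[y_-,y_+]\big).
\]
As $X_i=X_{i+1}$, we have $\bar z-z_i=h\theta(u_i-u_{i+1})/2\ge0$. By \eqref{collision}, the new value of $z_i$ is
\[
z_i'=\bar z+e'(\bar z-z_i),\qquad\text{and}\qquad z_i'-z_i\le2h\tau V .
\]
If $z_i'\le z_+$, which is always the case when $e=0$, the new distance to $[y_-,y_+]$ is zero. Otherwise, since $z_+-\bar z=\bar z-z_-\ge0$,
\[
0<z_i'-z_+=e'(\bar z-z_i)-(\bar z-z_-)\le e\,(z_--z_i).
\]
Our choice of $\kappa$ means that $2h\tau V=\kappa\log(1/e)$, and hence $y_i'\le y_i/e$. By convexity of the exponential,
\[
y_i'-y_+\le\frac{z_i'-z_+}\kappa\,y_i'\le\frac{z_--z_i}\kappa\,y_i\le y_--y_i .
\]
In both cases the distance does not increase.

\medskip\noindent\emph{Step 3: the non-atomic part of the interactions.}
Set $Y_0=-\infty$, $Y_{N+1}=+\infty$ and
\[
\omega_i=\big(\one_{Y_i<\xi}-\one_{Y_{i+1}<\xi}\big)\,y_i/\V .
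\]
Then $|\omega_i|\le1$. Moreover, $\omega_i$ vanishes unless $\xi$ lies between $Y_i$ and $Y_{i+1}$, and it has the sign of $\Delta_i=Y_{i+1}-Y_i$. We have $dY_j=\theta\,du_j$. Using \eqref{newton} and the chain rule $d^c(g_+)=\one_{g>0}\,d^cg$ for functions of bounded variation, we find
\begin{equation}\label{dSigma}
d^c\Sigma=\sum_{i=0}^N\omega_i\,d^cz_i=\theta\sum_{i=1}^{N-1}\omega_i\,d^c\Pi_i-\theta h\sum_{j=1}^N\alpha_jf_j\,dt,\qquad\alpha_j=\sum_{i\ge j}\omega_i .
\end{equation}
The measure $\ell_i$ in \eqref{diffuse} is carried by $\{Y_i=Y_{i+1}\}$, where $\omega_i=0$. If $\mu=0$, the interactions therefore contribute nothing. If $\mu>0$, the identity $\Delta_i=h(s_i-b_i+\theta\dot s_i)$ gives
\[
\theta\Big(G_i-\mu\frac{\dot s_i}{s_i}\Big)=c_i-\frac{\mu\Delta_i}{hs_i},\qquad c_i=\theta G_i+\mu\frac{s_i-b_i}{s_i}\ge0 .
\]
When $\Delta_i\le0$, the product of this quantity with $\omega_i$ is nonpositive. When $\Delta_i>0$, we use \eqref{sG} to get
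\[
\int_{\mathbb R}\Big(\omega_i\Big(c_i-\frac{\mu\Delta_i}{hs_i}\Big)\Big)_+d\xi
\le\Delta_i\Big(c_i-\frac{\mu\Delta_i}{hs_i}\Big)_+\le\frac{hs_ic_i^2}{4\mu}\le h\big(\delta\tau^2+\mu(s_i-b_i)\big).
\]
Thus $\theta\sum_i\omega_i\,d^c\Pi_i\le E\,dt$, where $E\ge0$ and $\int_{\mathbb R}E\,d\xi\le\delta\tau^2+\mu D$.

\medskip\noindent\emph{Step 4: the external force.}
Summation by parts gives
\[
\alpha_j\V=\one_{Y_j<\xi}\,y_j+\sum_{k>j}(y_k-y_{k-1})_+\in[0,\V].
\]
If $\xi<X_j-\tau V$, then $Y_k>\xi$ for all $k\ge j$, and $\alpha_j=0$. If $\xi>X_j+\tau V$, then $Y_k<\xi$ for all $k\le j$, and $\alpha_j=1$. Hence
\begin{equation}\label{alpha}
\int_{\mathbb R}|\alpha_j-\one_{X_j<\xi}|\,d\xi\le2\tau V .
\end{equation}

\noindent\emph{Step 5: conclusion.}
Steps 2 and 3 show that, for every $\xi$,
\[
S(t',\xi)-S(t,\xi)\le(\Sigma-S)(t,\xi)+\int_t^{t'}\Big(E-\theta h\sum_j\alpha_jf_j\Big).
\]
For affine $\phi$, the left-hand side of \eqref{key} equals the first term on the right, by the balance of total momentum. Moreover, only the values of $\phi$ on a bounded interval matter. We may therefore assume that $\phi(y)=\int(\xi-y)_+\phi''(\xi)\,d\xi$, with $\phi''$ compactly supported and $0\le\phi''\le1$. Then $\phi'(y)=-\int\one_{y<\xi}\,\phi''(\xi)\,d\xi$. Integrating the last inequality against $\phi''(\xi)$, and using \eqref{excess} and \eqref{alpha}, we obtain \eqref{key}.
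\end{proof}

\section{Toward the macroscopic system}\label{sec:limit}

We now assume (H1)--(H3). By \eqref{Linf}, $V$ and $D$ can be chosen independently of $N$. The errors in \eqref{virial} and the remainder $\mathcal R$ in \eqref{key} then tend to zero, uniformly in time. The sums $h\sum_is_i$ are bounded, and the functions $\Pi^N$ are bounded and Lipschitz in $m$, uniformly in $N$ and $t$.

We shall use two properties of $P$.
\begin{itemize}
\item[(P1)] If $Y^N\rightharpoonup Y$ and $Y^N$ is bounded in $L^\infty$, then $PY^N\to PY$ strongly in $L^2$. Indeed, the primitives converge uniformly, hence so do their convex envelopes, and the derivatives of the latter converge almost everywhere.
\item[(P2)] For $X\in\K$, the quotient $(P(X+\tau v)-X)/\tau$ is the projection of $v$ onto $(\K-X)/\tau$. These convex sets increase as $\tau\downarrow0$, so the quotient converges to the projection of $v$ onto $\mathcal T_X$.
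\end{itemize}

\subsection{Strong convergence of the velocity}

Uniformly bounded monotone functions form a compact subset of $L^2(0,1)$, and $X^N$ is uniformly Lipschitz in time. After extraction, $X^N\to X$ in $C([0,T_*];L^2(0,1))$. Consequently $f^N\to f(\cdot,Q)$ in the same space.

\begin{lemma}\label{lem:strong}
After a further extraction, there is a countable set $J\ni0$ with the following property. For each $t\in[0,T_*)\setminus J$ there is $U(t)$ such that $U^N(t_N)\to U(t)$ strongly in $L^2$ whenever $t_N\to t$.
\end{lemma}

\begin{proof}
Consider the functions of time
\begin{equation}\label{family}
\|U^N\|^2\qquad\text{and}\qquad\int_0^1(\xi-PY^{N,T})_+^2\quad\text{for rational $\xi$ and $T$},
\end{equation}
the latter being defined on $[0,T]$. By \eqref{energy} and \eqref{key}, each of these sequences $g_N$ is bounded and satisfies $g_N(t')\le g_N(t)+C(t'-t)+o(1)$ uniformly for $t\le t'$. We extract a subsequence along which they all converge at rational times. After subtraction of $Ct$, each limit is nonincreasing. Hence, outside a countable set $J\ni0$, all the limits extend continuously, and $g_N(t_N)\to g(t)$ whenever $t_N\to t\notin J$. Let $k$ be the limit of $\|U^N\|^2$.

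Let $t_N\to t\notin J$, and let $v$ be a weak cluster point of $U^N(t_N)$. Take $T=t+\tau$ with $\tau>0$ small. Integrating \eqref{virial} in time gives
\[
\tfrac12\|X^N(T)\|^2=\tfrac12\|X^N(t_N)\|^2+(T-t_N)\langle X^N,U^N\rangle(t_N)+\int_{t_N}^T\theta\big(\|U^N\|^2+\langle X^N,f^N\rangle\big)+o(1).
\]
We compare this with \eqref{key} on $[t_N,T]$ for $\phi(y)=y^2/2$, noting that $PY^{N,T}(T)=X^N(T)$. The integrals containing $f^N$ cancel. By (P1), we obtain in the limit
\begin{align*}
\int_t^T\theta\,k&\le\tfrac12\|P(X(t)+\tau v)\|^2-\tfrac12\|X(t)\|^2-\tau\langle X(t),v\rangle+C\tau^3\\
&=\tfrac{\tau^2}2\|v\|^2-\tfrac12\dist(X(t)+\tau v,\K)^2+C\tau^3 .
\end{align*}
The equality holds because $\|Y\|^2=\|PY\|^2+\dist(Y,\K)^2$ for a convex cone. Dividing by $\tau^2/2$ and letting $\tau\to0$, we find
\[
k(t)+\dist(v,\mathcal T_{X(t)})^2\le\|v\|^2 .
\]
On the other hand, $\|v\|^2\le\lim\|U^N(t_N)\|^2=k(t)$. So the convergence to $v$ is strong, and $v\in\mathcal T_{X(t)}$.

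It remains to show that $v$ depends only on $t$. For rational $T>t$, the limits of \eqref{family} determine the distribution of $P(X(t)+\tau v)$, and therefore this nondecreasing function itself. By (P2), they determine the projection of $v$ onto $\mathcal T_{X(t)}$, which is $v$.
\end{proof}

By dominated convergence, $X(t)=X^0+\int_0^tU$. A diagonal argument shows that $U$ is continuous on the complement of $J$, so $X$ is differentiable there with derivative $U$. We define $\Pi$ by \eqref{PiLambda}. For $t\notin J$, $\Pi^N(t,\cdot)\to\Pi(t,\cdot)$ uniformly. Since $\Pi_N=0$, and since $\Pi_i\ge-\mu s_i-o(1)$ by (H2), we get
\begin{equation}\label{Pipos}
\Pi(t,1)=0\qquad\text{and}\qquad\Pi\ge0 .
\end{equation}

\subsection{The impact law}

Set $\Phi=\int_0^mX$ and $\Psi=\int_0^mU$.

\begin{lemma}\label{lem:concave}
For each $m$, the function $t\mapsto\Phi(t,m)-\|f\|_\infty t^2/2$ is concave.
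\end{lemma}

\begin{proof}
Let $t<t'$ lie outside $J$. Since $\Lambda_i$ is nondecreasing and $\log s\le s$,
\[
(X_{i+1}-X_i)(t)\,\big(\Pi_i(t')-\Pi_i(t)\big)\ge-\mu hs_i(t').
\]
We multiply by $\chi(ih)$, where $0\le\chi\in C_c(0,1)$, sum over $i$ and let $N\to\infty$. This gives $\Pi(t',m)\ge\Pi(t,m)$ for $m\in\supp\partial_mX(t)$. The same holds for $m=0,1$. At all these points, $\Psi(t',m)\le\Psi(t,m)+\|f\|_\infty(t'-t)$, and hence
\begin{equation}\label{semiconcave}
\Phi(t+\tau,m)-\|f\|_\infty\tau^2/2\le\Phi(t,m)+\tau\Psi(t,m)\qquad(\tau>0).
\end{equation}
On each complementary interval, $X(t)$ is constant. There $U(t)$ is nondecreasing as a right derivative and nonincreasing as a left derivative, so it is constant too. On such an interval the right-hand side of \eqref{semiconcave} is affine in $m$ and the left-hand side is convex. Thus \eqref{semiconcave} holds for all $m$.

The Lipschitz function $g$ of the statement therefore satisfies $g(t')\le g(t)+(t'-t)g'(t)$ for a.e.\ $t<t'$. This means that $(g(t')-g(t))/(t'-t)$ is nonincreasing in $t<t'$, so $g$ is concave.
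\end{proof}

It follows that $U$ has weak one-sided limits at every time. We extend $U$ and $\Pi$ to $J$ by right-continuity, and set $U(0^-)=U^0$. Then \eqref{semiconcave} holds for every $t$, and
\begin{equation}\label{jump}
\Psi(t,\cdot)\le\Psi(t^-,\cdot).
\end{equation}
At $t=0$, this last inequality follows from \eqref{Pipos}.

\begin{lemma}\label{lem:impact}
Condition (c) of Definition \ref{def} holds. Moreover, for every $t\in[0,T_*)$,
\begin{equation}\label{usc}
\limsup_{N\to\infty}\Pi^N(t_N,m_N)\le\Pi(t,m)\qquad\text{whenever }(t_N,m_N)\to(t,m).
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be a weak cluster point of $U^N(t_N)$, let $\Psi_v=\int_0^mv$, and take $T=t+\tau$ with $\tau>0$ small. If $t>0$, we apply \eqref{key} on $[t'',t_N]$, where $t''<t$ and $t''\notin J$. We let $N\to\infty$ and then $t''\uparrow t$. If $t=0$, we apply \eqref{key} on $[0,t_N]$. In both cases (P1) gives
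\[
\int_0^1\phi\big(P(X(t)+\tau v)\big)\le\int_0^1\phi\big(P(X(t)+\tau U(t^-))\big).
\]
By scaling and approximation, this holds for $\phi(y)=(\xi-y)_+$. Using \eqref{legendre} and Legendre duality, then \eqref{jump} and \eqref{semiconcave}, we deduce that
\begin{equation}\label{chain}
\begin{aligned}
\conv\big(\Phi(t)+\tau\Psi_v\big)&\ge\conv\big(\Phi(t)+\tau\Psi(t^-)\big)\\
&\ge\conv\big(\Phi(t)+\tau\Psi(t)\big)\ge\Phi(t+\tau)-\|f\|_\infty\tau^2/2 .
\end{aligned}
\end{equation}
The first expression is at most $\Phi(t)+\tau\Psi_v$. Letting $\tau\to0$ gives $\Psi_v\ge\Psi(t)$, which is \eqref{usc} in view of \eqref{PiN}.

By a diagonal argument, $v=U(t)$ is itself a cluster point of the above kind. For this choice, the first and third expressions in \eqref{chain} coincide. Hence $P(X(t)+\tau U(t))=P(X(t)+\tau U(t^-))$. By (P2), $U(t)$ and $U(t^-)$ have the same projection onto $\mathcal T_{X(t)}$. Finally, $U(t)$ belongs to this closed convex cone, being the weak limit of $(X(t+\tau)-X(t))/\tau$.
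\end{proof}

\subsection{Identification of the adhesion potential}

\begin{lemma}\label{lem:adhesion}
Condition (a) of Definition \ref{def} holds.
\end{lemma}

\begin{proof}
If $\mu=0$ along a subsequence, then $A=0$, and $\Pi$ is nonnegative and nondecreasing in time, so $\Pi=\Lambda$. We may thus assume $\mu>0$. Under (S), the boundedness of the $r_i$ gives a constant $c>0$ such that
\begin{equation}\label{stiff}
G_i\ge\exp(c\gamma r_i)\ \text{ if }s_i\le r_i/2,\qquad G_i\le\exp(-c\gamma r_i)\ \text{ if }s_i\ge2r_i .
\end{equation}

We first show that $\Pi\ge\Lambda$. Fix $t\notin J$. If $t'<t$ and $s_i(t')\ge r_i/2$, then
\[
\Pi_i(t)-\Pi_i(t')\ge\mu\log s_i(t')-\mu\log s_i(t)\ge-A_i-\mu\log2-\mu s_i(t).
\]
Under (R), the condition $s_i(t')\ge r_i/2$ always holds. Under (S), it fails only on a set of points $(t',m)$ whose measure tends to zero. This follows from \eqref{stiff} and (H3), because
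\[
h\sum_i\int_0^tG_i=h\sum_i\Big(\Pi_i(t)+\mu\log\frac{s_i(t)}{s_i(0)}\Big)\le C .
\]
Since $\mu h\sum_is_i(t)\to0$, we obtain $\Pi(t,m)\ge\Pi(t',m)-A(m)$ for a.e.\ $(t',m)$. By continuity in $m$ and right-continuity in time, this holds for all $m$ and all $t'\le t<T_*$. Together with \eqref{Pipos}, it gives $\Pi\ge\Lambda$.

Now let $t\notin J$ and $m\in\supp\partial_mX(t)$. For large $N$, each fixed neighbourhood of $m$ contains a point $ih$ at which $s_i(t)$ is bounded below independently of $N$. We can therefore choose $i=i(N)$ such that $ih\to m$ and $\mu\log s_i(t)\ge-o(1)$. Then
\[
\Pi_i(t)\le\Lambda_i(t)+o(1).
\]
We pass to a subsequence along which one of the following two cases always occurs.

If $s_i>2r_i$ on $[0,t]$, then $\Lambda_i(t)=o(1)$ under either law, and $\Pi(t,m)\le0$.

Otherwise, let $t_N$ be the last time in $[0,t]$ at which $s_i\le2r_i$. We may assume that $t_N\to t'\le t$. Then
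\[
\Lambda_i(t)\le\Lambda_i(t_N)+o(1)=\Pi_i(t_N)+\mu\log\frac{s_i(t_N)}{s_i(0)}+o(1)\le\Pi_i(t_N)-A_i+o(1),
\]
and \eqref{usc} gives $\Pi(t,m)\le\Pi(t',m)-A(m)$. In both cases $\Pi(t,m)\le\Lambda(t,m)$.
\end{proof}

\subsection{Limit passage and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Part 1.} By Lemma \ref{lem:strong}, we can pass to the limit in \eqref{virial}. This gives (b) for $t\notin J$, and then for all $t$ by right-continuity. Conditions (a) and (c) are given by Lemmas \ref{lem:adhesion} and \ref{lem:impact}.

\smallskip\noindent\emph{Part 2.} Let $X^1,X^2$ be two solutions which coincide on $[0,t_0]$, with $0\le t_0<T_*$. It suffices to show that they coincide a little longer. The function
\[
\bar\Lambda=\sup_{t'<t_0}\big(\Pi^k(t')-A\big)_+,
\]
set to $0$ if $t_0=0$, is the same for $k=1,2$. The $\Pi^k$ are right-continuous in time, uniformly in $m$. We can thus choose $t_1>t_0$ such that their oscillation on $[t_0,t_1]$ is smaller than $\min A$ for every $m$. For $t\in[t_0,t_1]$,
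\[
\Lambda^k(t)=\max\Big(\bar\Lambda,\ \sup_{t_0\le t'\le t}\Pi^k(t')-A\Big),
\]
and the second argument of the maximum is strictly smaller than $\Pi^k(t)$. By (a), $\Pi^k(t)\ge\bar\Lambda$ everywhere, with equality on $\supp\partial_mX^k(t)$ for a.e.\ $t$. Hence
\[
-\big\langle\partial_m(\Pi^1-\Pi^2),X^1-X^2\big\rangle=\int(\Pi^1-\Pi^2)\,(\partial_mX^1-\partial_mX^2)\le0 .
\]
Inserting this in \eqref{PiLambda}, we obtain
\[
\frac12\frac d{dt}\|X^1-X^2\|^2\le\operatorname{Lip}(f)\,\|X^1-X^2\|\int_{t_0}^t\|X^1-X^2\| ,
\]
so $X^1=X^2$ on $[t_0,t_1]$ by Gronwall's lemma.

\smallskip\noindent\emph{Part 3.} Let $Y=X^0+TU^0$ and $\bar X=PY$. Since $f=0$, we have $X(T)=Y-\partial_m\int_0^T\Pi$. As $\bar X$ is nondecreasing, \eqref{Pipos} gives $\langle X(T),\bar X\rangle\ge\langle Y,\bar X\rangle=\|\bar X\|^2$. Equivalently,
\begin{equation}\label{pythagoras}
\|X(T)-\bar X\|^2\le\|X(T)\|^2-\|\bar X\|^2 .
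\end{equation}
The right-hand side is nonpositive, by \eqref{key} on $[0,T]$ and (P1).
\end{proof}

\section{Application to the dry granular gas}\label{sec:dry}

For the dry gas, $\|U^N\|_\infty$ and $\|U^N\|$ are nonincreasing, the right-hand side of \eqref{virial} vanishes, and $\Pi^N\ge0$. The proof of \eqref{pythagoras} applies at fixed $N$. Combined with \eqref{key} on $[0,T]$ for $\phi(y)=y^2/2$, it gives
\begin{equation}\label{dry}
\|X^N(T)-\bar X^N(T)\|^2\le\|X^N(T)\|^2-\|\bar X^N(T)\|^2\le2\kappa L\log\big(1+\min(L/\kappa,n)\big).
\end{equation}

\begin{remark}
The simulations of \cite{BCDR} avoid inelastic collapse by making collisions elastic below a small relative speed $\beta$. Such a collision, with impulse $I$, changes $\Sigma$ by at most $TI$, and only for $\xi$ in an interval of length at most $T\beta$. These collisions therefore add at most $2\beta T^2\sum_i\Lambda_i(T)\le4\beta T^2NV$ to the right-hand side of \eqref{dry}. Our estimates thus also hold for this regularisation in the limit $\beta\to0$.
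\end{remark}

\subsection{The sharp condition on the restitution coefficient}

\begin{proof}[Proof of Theorem \ref{thm:dry}]
The estimate is contained in \eqref{dry}. For the converse, assume that $\epsilon:=(1-e)/2\le ch$, which is the quasi-elastic scaling of \cite{BCP}. Take $X_j(0)=jh$, with $u_j(0)=1$ for $j\le N/2$ and $u_j(0)=-1$ otherwise. Let all collisions have coefficient $e$.

We exchange labels at each collision, so that two beams cross each other. As long as no collision occurs within a beam and no particle reverses its direction, the speed $w_{k,l}$ of the $k$-th particle of either beam after $l$ crossings satisfies
\[
w_{k,0}=1,\qquad w_{k,l}=(1-\epsilon)w_{k,l-1}-\epsilon\,w_{l,k-1}.
\]
By induction, $|w_{k,l}|\le1$, $|w_{k,l}-w_{k,l-1}|\le2\epsilon$ and $|w_{k+1,l}-w_{k,l}|\le2l\epsilon^2$.

Suppose that the spacings within each beam lie in $[h/2,3h/2]$ up to time $t$. The numbers of crossings of two neighbours in a beam then differ by at most $4$. Their relative speed is thus at most $8\epsilon+2N\epsilon^2\le(8c+2c^2)h$. Each particle has made at most $1+4t/h$ crossings, so its speed is at least $1-2\epsilon-8ct$. For large $N$, these assumptions therefore persist up to the time $t_0=1/(16c+4c^2)$.

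Until then, an interval of length $\ell$ carries a mass at most $4\ell+2h$. In contrast, $P(X^0+tU^0)$ is constant in a neighbourhood of $m=1/2$ for every $t>0$.
\end{proof}

\subsection{The cooling law}

\begin{proof}[Proof of Theorem \ref{thm:cooling}]
Let $T\to\infty$ with $N/T\to\infty$. In \eqref{dry} we have $\kappa L=O(T)$ and $n\le2TV+1$. The right-hand side is thus $O(T\log T)$, which proves the claim on the positions. Integrating \eqref{virial} and using \eqref{dry} again,
\begin{equation}\label{cool1}
\int_0^T\theta\,\|U^N\|^2=\tfrac12\|\bar X^N(T)\|^2-\tfrac12\|X^N(0)\|^2-T\langle X^N(0),U^N(0)\rangle+O(T\log T).
\end{equation}
The main term concerns only the sticky gas, which is classically related to a random walk with parabolic drift \cite{Frachebourg}. We give the computation.

Extend $(u_j(0))$ to an independent, identically distributed sequence indexed by $\mathbb Z$. For $\xi\in\mathbb R$, define $(Z_i)_{i\in\mathbb Z}$ by
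\[
Z_{\lfloor\xi\rfloor}=0,\qquad Z_i-Z_{i-1}=\xi-i-Tu_i(0),
\]
and let $H(\xi)=\max_iZ_i$. The analogous quantity for the finite system is
\[
H_N(\xi)=\max_{0\le i\le N}\sum_{j=1}^i\big(\xi-j-Tu_j(0)\big)-\sum_{j=1}^N\one_{j\le\xi}\big(\xi-j-Tu_j(0)\big)\ge0 .
\]
Integrating \eqref{legendre} in $\xi$ shows that the main term in \eqref{cool1} equals $h\int_{\mathbb R}H_N$.

The increments of $Z$ are positive for $i<\xi-TV$ and negative for $i>\xi+TV$. Hence $H(\xi)$ depends only on the velocities with $|j-\xi|\le TV$. For the same reason, $H_N=H$ on $[TV+1,N-TV]$ and $H_N=0$ outside $[-TV,N+TV]$. On the rest of the line, a set of length $O(T)$, $H_N(\xi)$ is bounded by the value of $H$ at the point of $[0,N]$ nearest to $\xi$.

We have $Z_{\lfloor\xi\rfloor+k}=-k^2/2+O(|k|)+TB_k$, where $B$ is a centred two-sided random walk with bounded steps of variance $\sigma^2$. Let $\lambda\ge1$, and apply Hoeffding's maximal inequality on dyadic ranges of $|k|$. For large $T$, we find that outside an event of probability at most $C\exp(-c\lambda^3)$,
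\[
Z_{\lfloor\xi\rfloor+k}<0\ \text{ for all }|k|\ge\lambda T^{2/3},\qquad\text{and}\qquad H(\xi)\le\lambda^2T^{4/3}.
\]
Donsker's theorem, with $k=(\sigma T)^{2/3}y$, now gives, uniformly in $\xi$,
\[
T^{-4/3}\,\mathbb EH(\xi)\to c_*:=\sigma^{4/3}\,\mathbb E\max_y\big(W(y)-y^2/2\big),\qquad\mathbb EH(\xi)^2\le CT^{8/3}.
\]
Since $H$ has range of dependence $2TV$, the variance of $h\int_0^NH$ is $O(T^{8/3}\,T/N)$. Moreover, $h\int_{\mathbb R}H_N$ differs from $h\int_0^NH$ by $O(T^{4/3}\,T/N)$ in $L^1(\mathbb P)$. It follows that $T^{-4/3}\int_0^T\theta\,\|U^N\|^2\to c_*$ in $L^1(\mathbb P)$.

We apply this with $T=\lambda t$, for fixed $\lambda>0$:
\[
g(\lambda):=t^{-4/3}\int_0^{\lambda t}(\lambda t-t')\,\|U^N(t')\|^2\,dt'\longrightarrow c_*\lambda^{4/3}\qquad\text{in }L^1(\mathbb P).
\]
The second derivative of $g$ is $t^{2/3}\|U^N(\lambda t)\|^2$, which is nonincreasing in $\lambda$. For small $\epsilon>0$, therefore,
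\[
\frac{g(1)-2g(1+\epsilon)+g(1+2\epsilon)}{\epsilon^2}\le t^{2/3}\|U^N(t)\|^2\le\frac{g(1-2\epsilon)-2g(1-\epsilon)+g(1)}{\epsilon^2}.
\]
Letting $t\to\infty$ and then $\epsilon\to0$, both bounds tend to $\frac49c_*$.
\end{proof}

\appendix
\section{Existence of microscopic solutions}\label{app}

\begin{proposition}
If $s_i(0)>b_i$ for all $i$, the microscopic model has a solution on $[0,T_*]$. Under (R), it can be chosen so that every impact with only one closed gap has restitution coefficient exactly $e$.
\end{proposition}

\begin{proof}
Estimate \eqref{Linf} bounds the velocities, and hence the $\Pi_i$. If $\mu>0$, the inequality $\mu\log(s_i/s_i(0))\ge-\Pi_i$ then keeps the gaps away from zero. Under (S), the Cauchy--Lipschitz theorem concludes the proof. Under (R), this lower bound does not depend on the $r_i$. When $\mu>0$, we may therefore replace each vanishing $r_i$ by a positive number below that bound, so that the coefficients $\mu/s_i$ are bounded.

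Fix a small $\beta>0$. At the times $k\beta$, we add to the velocities $\beta$ times the accelerations due to lubrication and to $f$. Between these kicks the particles fly freely, except when a closed gap has $u_i>u_{i+1}$. In that event we first perform collisions with $e'=e$, as long as some closed gap has $u_i-u_{i+1}\ge\beta$. We then perform collisions with $e'=0$ cyclically over the closed gaps, and take the limit.

Each collision of the first kind dissipates a fixed amount of energy, so there are finitely many of them. Collisions of the second kind lower the primitive of $U^N$, and keep it above its convex envelope on each block of touching particles. Their limit is therefore that envelope, which only merges clusters. Thus each time step contains finitely many events.

For small $\beta$, the lubrication kick is an averaging of the velocities. The velocities and the nondecreasing contact impulses are therefore bounded uniformly in $\beta$. The theorems of Arzel\`a--Ascoli and Helly provide a limit as $\beta\to0$. It satisfies \eqref{newton}, with $d\Lambda_i\ge0$ carried by $\{s_i=r_i\}$.

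It remains to check the jumps. In a short interval around a time $t$, and for small $\beta$, collisions occur only at gaps which are closed at time $t$ in the limit, and the kicks add up to a small amount. The map \eqref{collision}, extended by the identity when $u_i\le u_{i+1}$, is $1$-Lipschitz for the Euclidean norm. Removing the kicks and starting from $U^N(t^-)$ therefore changes the outcome arbitrarily little, which proves (R). If only one gap is closed and the approach speed is positive, the first collision has coefficient $e$ and any later ones are negligible.
\end{proof}

\end{document}
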